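# Spatial confounding of nonlinear covariate effects: minimax rates and their attainment by spatial+

Claude

*Autonomous unpublished manuscript*

## Abstract

In spatial regression, a covariate such as temperature is itself a function of location, and its effect is rarely known to be linear. The covariate term and the spatial term are then two unknown functions of the same variable. We determine how accurately they can be separated. Suppose the covariate is a Gaussian field of smoothness $s$, its effect is a curve of smoothness $\gamma>\max(1,d/2)$, and the unmeasured spatial effect has effective smoothness $a>s$ and may depend on the covariate in any way. From $n$ noisy observations in a fixed domain of dimension $d\ge2$, the minimax rate for the curve is
$$n^{-\gamma/(2\gamma+1)}+n^{-(a-s)/\max(2a,d)}.$$
The first term is the rate without confounding and the second is the rate for a single slope, so spatial confounding costs no more for a whole curve than for a linear effect. For $a<s$ no estimator is uniformly consistent. A version of spatial+ attains the rate, and adapts to unknown smoothness up to a logarithmic factor. For sufficiently smooth confounders, the same rate holds for Poisson, binomial and other non-Gaussian responses.

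## 1 Introduction

Spatial regression models include a spatial effect to account for unmeasured influences on the response. When a covariate has a spatial pattern of its own, the two terms compete, and the estimated covariate effect can depend strongly on how the spatial effect is fitted (Clayton et al., 1993; Reich et al., 2006; Paciorek, 2010).

Building on Rice (1986) and Chen and Shiau (1991), Dupont, Wood and Augustin (2020) traced this bias to smoothing and proposed spatial+, in which the covariate is replaced by its spatial residuals. Their theory assumes a linear effect, a Gaussian response and a covariate containing independent noise at every location. They treat non-Gaussian responses by simulation and leave nonlinear effects as an open problem. Dupont and Augustin (2024) extended the method by residualising the basis functions of a smooth term.

Later theory has concentrated on slopes. Gilbert et al. (2025) prove that generalised least squares is consistent when the covariate contains noise. Guan et al. (2023) identify the slope by assuming that confounding fades at high frequencies. For fully spatial covariates, Bolin and Wallin (2024) and Engh (2026) study generalised least squares, and Datta and Stein (2025) find when a slope can be estimated consistently. Huang (2026) gives minimax rates for a slope under spectral observations with known spectra. That paper also extends the identification threshold to nonlinear effects when the confounding is negligible in the Cameron–Martin sense. To our knowledge, no convergence rate is known for a nonlinear effect of a fully spatial covariate.

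The theory of additive models does not supply one. It shows that a component can be estimated as well as if the others were known (Stone, 1985; Horowitz et al., 2006; Wahl, 2014), but it needs a positive angle between the component spaces. If the covariate is a function of location, then every function of the covariate is a function of location, and the angle is zero. This is exact concurvity in the sense of Buja et al. (1989).

Here we find the minimax rate in this setting. Informally, over a distance $r$ the part of the covariate that is not locally polynomial has size $w=r^s$. Local comparisons therefore measure increments of the effect curve over steps of length $w$. About $1/w$ steps join two covariate values, and each step is observed about $nw$ times. The accumulated variance is $1/(nw^2)$, which is also the variance of a slope estimated at that scale.

The main task is to make this rigorous for a single realisation of the covariate and for all curves at once. We do so with a Poincaré inequality (Lemma A.4): the spatial residuals of any transformation $u$ of the covariate control the increments of $u$ at scale $w$. The inequality is a quantitative relative of the principle that a rough path cannot be cancelled by a smoother one (Friz and Shekhar, 2013). It draws on the local nondeterminism of Berman (1973) and Pitt (1978).

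Section 2 defines the model and the estimator, and Section 3 states the main results. Section 4 treats non-Gaussian responses. Technical lemmas are stated in Appendix A, with proofs in Appendices B and C.

## 2 Method

### 2.1 Spatial model

We observe $(\mathbf t_i,x_i,y_i)$, $i=1,\dots,n$, with
$$y_i=g(x_i)+f(\mathbf t_i)+W(\mathbf t_i)+\epsilon_i,\qquad \epsilon_i\overset{\rm iid}{\sim}N(0,\sigma^2).\tag{1}$$
The locations $\mathbf t_i\in[0,1]^d$ are quasi-uniform, meaning that their separation and fill distance are both of order $n^{-1/d}$. We write $\|v\|_n^2=n^{-1}\sum_i v_i^2$ and $u(\mathbf x)=(u(x_i))_i$. A dyadic number is a power of two, and intervals and cubes of that length are taken from the corresponding grid.

**The covariate.** For $s>0$, let $x_i=X(\mathbf t_i)$ with $X=f^x+Z$. The trend $f^x\in C^s(\mathbb R^d)$ is fixed, and $Z$ is a centred stationary Gaussian field with spectral density $\asymp(1+|\omega|)^{-2s-d}$. This includes Matérn fields of smoothness $s$.

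The value $s=0$ denotes the model of Dupont et al. (2020), namely $x_i=f^x(\mathbf t_i)+\epsilon_i^x$ with iid $N(0,\sigma_x^2)$ noise and bounded $f^x$. In that case $X$ means $\mathbf x$.

**The effect.** We estimate $g$ on an interval, rescaled to be $I=[0,1]$. Put $I^+=[-\zeta,1+\zeta]$ for a fixed dyadic $\zeta\le1$. The class $\mathcal G$ consists of the functions whose $C^\gamma$ norm on $I^+$ is at most $L$, where $\gamma>\max(1,d/2)$. Constants are not identifiable, so the loss is
$$\|\hat g-g\|_I=\min_c\|\hat g-g-c\|_{L^2(I)}.$$

**The unmeasured effect.** This has two parts. The field $W$ is independent of $X$ and of the errors. It is centred, stationary and Gaussian, with spectral density $\asymp(1+|\omega|)^{-2\nu-d}$ for some $\nu>0$. We write $\nu=\infty$ when $W$ is absent. The confounder $f$ may depend on $X$ in any way, and we assume only that it has smoothness $\alpha>0$ in the following sense.

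Fix an integer $m$ exceeding $\alpha,\gamma,s,d$ and, if $\nu<\infty$, also $\nu+d/2$. Let $\mathcal C_r$ be the partition of the domain into dyadic cubes of side $r$. Let $\mathbf P_r$ be the projection that fits a polynomial of degree less than $m$ separately in each cube. Let $r_{\min}\asymp n^{-1/d}$ be dyadic and a sufficiently large multiple of $n^{-1/d}$. We assume that $f$ belongs to
$$\mathcal F=\{f:\ \|(\mathbf I-\mathbf P_r)\mathbf f\|_n\le Lr^\alpha\ \text{ for all dyadic }r\in[r_{\min},1]\}.$$
This class contains a ball in $C^\alpha$ and, when $\alpha>d/2$, a ball in the Sobolev space $H^\alpha$.

If an unmeasured field $U$ is jointly Gaussian with $X$, the two parts are $f=\mathrm E(U\mid X)$ and $W=U-f$. The *effective smoothness* of the unmeasured effect is
$$a=\min(\alpha,\ \nu+d/2).$$

### 2.2 Spatial+ for a smooth term

Let $V_b$ be the space of piecewise polynomials of degree less than $m$ on the dyadic intervals of length $b$ in $I^+$. Fix $\gamma_0$ with $\max(1,d/2)<\gamma_0\le\gamma$, and a dyadic $b_0\asymp n^{-1/(2\gamma_0)}$.

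Let $\mathbf Q_r$ be the orthogonal projection that sets the entries with $x_i\notin I^+$ to zero and, within each cube of $\mathcal C_r$, replaces the remaining entries by their residuals from a polynomial fit. Define
$$\hat u_r=\arg\min_{u\in V_{b_0}}\ \|\mathbf Q_r(\mathbf y-u(\mathbf x))\|_n^2+n^{-1}\|u\|^2_{L^2(I^+)}.$$
This is a regression on the spatial residuals of the basis functions, as in spatial+.

The basis is deliberately too rich, so we smooth afterwards. Let $\Lambda_h$ be the orthogonal projection in $L^2(I)$ onto the mean-zero piecewise polynomials of degree less than $m$ on dyadic intervals of length $h$. The estimate is
$$\hat g_{h,r}=\Lambda_h\hat u_r .$$
Smoothing an undersmoothed fit in this way follows Horowitz et al. (2006) and Wahl (2014).

We write
$$G_r(u)=\|\mathbf Q_ru(\mathbf x)\|_n^2+n^{-1}\|u\|^2_{L^2(I^+)},$$
and use $G_r$ also for the associated operator on $V_{b_0}$. Let $\kappa_{h,r}$ and $\tau_{h,r}$ be the operator norm and the Hilbert–Schmidt norm of $\Lambda_hG_r^{-1/2}$. Both can be computed from the locations and the covariate.

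### 2.3 Smoothness selection

When the smoothness is known, we take dyadic $h\asymp n^{-1/(2\gamma+1)}$ and $r=r_*$. Here $r_*=r_{\min}$ if $s=0$ or $a\le d/2$, and $r_*\asymp n^{-1/(2a)}$ otherwise.

When it is unknown, we reduce the choice to one parameter and apply the method of Lepski (1991). For dyadic $h\in[1/n,1]$, let $r(h)$ be the smallest dyadic $r\in[r_{\min},1]$ with $\tau_{h,r}^2\le(\log n)/h$, or $r(h)=1$ if there is none. Put $\hat g_h=\hat g_{h,r(h)}$. Let $\hat h$ be the largest $h$ such that
$$\|\hat g_h-\hat g_{h'}\|_I\le(\log n)^2(nh')^{-1/2}\qquad\text{for all dyadic }h'\in[1/n,h].$$
Apart from the fixed bounds $m$ and $\gamma_0$, this rule uses none of $s,\alpha,\nu,\gamma,L,\sigma$.

## 3 Asymptotic results

Put
$$\varphi_n=n^{-(a-s)/\max(2a,d)},\qquad \rho_n=n^{-\gamma/(2\gamma+1)}+\varphi_n .$$
Risks are conditional on $X$, and suprema are over $g\in\mathcal G$ and $f\in\mathcal F$.

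A curve can only be estimated at values that the covariate visits. We define a random open set $\mathcal U$ of such values as follows.

- If $s=0$, then $\mathcal U=\mathbb R$.
- If $0<s<(d+1)/2$, the distribution of $X(t)$ for uniform $t\in[0,1]^d$ almost surely has a continuous density (Lemma A.2). Then $\mathcal U$ is the set where this density is positive.
- If $s\ge(d+1)/2$ and $d\ge2$, then $\mathcal U$ is the set of values $X(t)$ at interior points where no partial derivative of $X$ vanishes.

For $s>0$, almost surely $X(t)\in\mathcal U$ for almost every $t$. In the last case this is because $\nabla X(t)$ has a nondegenerate Gaussian law.

Let $\mathcal E$ be the event $\{I^+\subset\mathcal U\}$. A sequence is $O_P(1)$ *on* $\mathcal E$ if its product with $1_{\mathcal E}$ is bounded in probability. Since $I^+$ can be any interval, the results apply around almost every value taken by the covariate.

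### 3.1 Asymptotic results for arbitrary estimators

**Theorem 1.** *Suppose $a>s$. For every $p>0$ there is $c>0$ such that, for all large $n$, with probability at least $1-p$,*
$$\inf_{\hat g}\ \sup_{g,f}\ \mathrm P\big(\|\hat g-g\|_I\ge c\rho_n\mid X\big)\ge\tfrac14 .$$
*If $\alpha>d/2$, this remains true with $f$ restricted to a ball in $H^\alpha$. With $\varphi_n$ in place of $\rho_n$, it remains true with $g$ restricted to linear functions.*

*If $a<s$, the displayed bound holds with $1$ in place of $\rho_n$, even for linear $g$.*

The term $\varphi_n$ is exactly the price of confounding for a slope. The next statement is an elementary benchmark, in the spirit of Donoho (1994) and Armstrong et al. (2020).

**Proposition 1.** *Suppose $a>s$ and $g(z)=\beta z$. With $r=r_*$, the estimate $\hat\beta=\mathbf x^T(\mathbf I-\mathbf P_r)\mathbf y/\mathbf x^T(\mathbf I-\mathbf P_r)\mathbf x$ satisfies*
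$$\sup_{\beta,f}\mathrm E\big((\hat\beta-\beta)^2\mid X\big)=O_P(\varphi_n^2).$$

### 3.2 Asymptotic results for the spatial+ estimate

From now on we assume that $d\ge2$, or that $d=1$ and $s<1$. Our main result is that the lower bound is attained.

**Theorem 2.** *Suppose $a>s$, $h\asymp n^{-1/(2\gamma+1)}$ and $r=r_*$. Then, on $\mathcal E$,*
$$\sup_{g,f}\mathrm E\big(\|\hat g_{h,r}-g\|_I^2\mid X\big)=O_P(\rho_n^2).$$

**Theorem 3.** *Suppose $a>s$. There is a constant $C$ such that, on $\mathcal E$,*
$$\sup_{g,f}\mathrm P\big(\|\hat g_{\hat h}-g\|_I>C\rho_n(\log n)^2\mid X\big)\to0\quad\text{in probability.}$$

Comparing the two terms of $\rho_n$ gives the following.

**Corollary 1.** *Suppose $a>s$. On $\mathcal E$, the minimax rate for the effect curve is $\rho_n$. It equals the rate $n^{-\gamma/(2\gamma+1)}$ available without confounding if and only if*
$$a\ge\max\Big\{(2\gamma+1)s,\ \ s+\frac{d\gamma}{2\gamma+1}\Big\}.$$
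*Otherwise it equals the minimax rate for a slope.*

For example, take $d=2$ and $a=\gamma=2$. The rate is $n^{-2/5}$ for a covariate containing noise, $n^{-3/8}$ for an exponential covariance, and $n^{-1/8}$ for a Matérn field with $s=3/2$. Note that $a>s$ allows $W$ to be rougher than the covariate by anything less than $d/2$ derivatives, in agreement with the threshold of Datta and Stein (2025).

Some restriction in dimension one is necessary. Suppose $d=1$ and $1<\gamma<s$. With positive probability, $X'>0$ on $[0,1]$ and the range of $X$ contains $I^+$. For small $c$, the pair $g=cX^{-1}$, $f(t)=-ct$ is then admissible and gives the same data as $g=f=0$. So the curve is not identifiable, however large $a$ is, although a slope is. In higher dimensions the shape of the level sets of $X$ prevents this.

## 4 Non-Gaussian response data

Suppose that, given $X$, the $y_i$ are independent draws from an exponential family with fixed dispersion and
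$$\mathrm E(y_i\mid X)=\mu(\theta_i),\qquad\theta_i=g(x_i)+f(\mathbf t_i).$$
The inverse link $\mu$ is twice continuously differentiable, has $\mu'>0$, and maps $\mathbb R$ into the interior of the set of possible means. This covers the Poisson and gamma models with log link, and the binomial model with logit or probit link.

As in Dupont et al. (2020), we take the confounder in a Sobolev space of order at least $d$. Thus $\mathcal F$ is now a ball in $H^\alpha$ with $\alpha\ge d$, and $a=\alpha$.

Choose $n^{-1/3}$-nets of minimal size in $\mathcal G$ and $\mathcal F$, for the supremum norms on $I^+$ and $[0,1]^d$. Let $(\tilde g,\tilde f)$ minimise
$$\sum_{x_i\in I^+}\{y_i-\mu(g(x_i)+f(\mathbf t_i))\}^2$$
over these nets. With $\tilde\theta_i=\tilde g(x_i)+\tilde f(\mathbf t_i)$, form the pseudodata
$$z_i=\tilde\theta_i+\frac{y_i-\mu(\tilde\theta_i)}{\mu'(\tilde\theta_i)}.$$
Let $\hat g$ be the estimate of Theorem 2 computed from $\mathbf z$, with $I^\circ=[-\zeta/2,1+\zeta/2]$ in place of $I^+$.

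**Theorem 4.** *Suppose $\alpha\ge d$ and $\alpha>s$. Then the lower bound $c\rho_n$ of Theorem 1 holds in this model, and $\|\hat g-g\|_I=O_P(\rho_n)$ on $\mathcal E$, uniformly in $g$ and $f$. The minimax rate is therefore*
$$n^{-\gamma/(2\gamma+1)}+n^{-(\alpha-s)/(2\alpha)}$$
*for every such family and link.*

## 5 Discussion

Linearity and non-spatial noise in the covariate are both unnecessary for removing spatial confounding. What matters is the gap between $a$ and $s$. This gap sets a limit $\varphi_n$ on accuracy, and the limit is the same for a slope and for a curve. Once $\varphi_n$ dominates, assuming a linear effect no longer improves the rate.

The assumption $a>s$ concerns an unmeasured quantity and needs a substantive justification in each application. We have not treated the boundary $a=s$, strongly clustered locations or non-Gaussian covariate fields. We do not claim that the logarithmic factor in Theorem 3 is sharp. The results are asymptotic, and the finite-sample behaviour of the estimates remains to be studied.

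## Appendix A: Technical lemmas

A sequence is *polynomially small* if it is $O(n^{-c})$ for some $c>0$. For statements about the covariate, constants in $\lesssim$ may depend on an arbitrary $p>0$, and the statement holds outside an event of probability $p+o(1)$. We write $K\Subset K'$ when $K$ lies in the interior of $K'$.

We use two standard facts about polynomials of bounded degree.

**(P1)** Consider a box whose sides exceed a large multiple of $n^{-1/d}$. The mean square of a polynomial over the locations in the box, its mean square over the box, and its squared supremum over a fixed dilation of the box are comparable. This follows from Markov's inequality and rescaling.

**(P2)** If $d/2<k\le m$, then $\|(\mathbf I-\mathbf P_r)v\|_n\lesssim r^k\|v\|_{H^k}$. On each cube of $\mathcal C_r$, $v$ is uniformly within $Cr^{k-d/2}\|v\|_{H^k}$ of a polynomial of degree less than $m$ (Dupont and Scott, 1980).

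**Windows.** Let $w=w(r)$ be the largest dyadic number not exceeding $\zeta r^s/8$. A *window* is an interval $D=[kw,(k+2)w]$ with $k\in\mathbb Z$. Writing $\bar u_D$ for the mean of $u$ on $D$, put
$$T_D(u)=\int_D(u-\bar u_D)^2,\qquad T_w(u;K)=\sum_{D\subset K}T_D(u).$$
The means on two consecutive windows differ by $\lesssim w^{-1/2}(T_D+T_{D'})^{1/2}$. If $K$ is an interval made of windows, the Cauchy–Schwarz inequality therefore gives
$$\max_{D,D'\subset K}|\bar u_D-\bar u_{D'}|^2\lesssim\frac{|K|}{w^2}T_w(u;K),\qquad\int_K(u-\bar u_K)^2\lesssim\frac{|K|^2}{w^2}T_w(u;K).\tag{A.1}$$

**Contrasts.** Fix $\eta\in(0,1/4]$ and a smooth function $\psi$ that equals $1$ on $[\eta,1-\eta]^d$ and is supported in $[\eta/2,1-\eta/2]^d$. Let $\psi_C$ be its rescaling to $C\in\mathcal C_r$. The images of $[\eta,1-\eta]^d$ and $[0,\eta/2]^d$ are the *plateau* and the *corner* of $C$.

For a plateau location $i$, let $c_i(v)$ be $v_i$ minus its prediction from the least squares polynomial fitted to $v$ in the corner. These contrasts vanish on polynomials, so (P1) gives
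$$\sum_{i\in\text{plateau of }C}c_i(v)^2\lesssim\min_{\deg p<m}\sum_{\mathbf t_i\in C}(v_i-p(\mathbf t_i))^2.\tag{A.2}$$
We take $\eta=1/4$ except in one case, in which $rn^{1/d}\to\infty$.

**Lemma A.1.** *Let $s>0$. There is $c_0>0$ such that, for each dyadic $r$, on an extension of the probability space,*
$$X=R+c_0w\sum_{C\in\mathcal C_r}\xi_C\psi_C .$$
*Here the $\xi_C$ are iid $N(0,1)$ and independent of the Gaussian field $R$, whose covariance dominates half that of $X$. Moreover, the conditional variance of $X(t)$, given its values at finitely many points at distance at least $\ell$ from $t$, is $\gtrsim\min(\ell,1)^{2s}$.*

**Lemma A.2.** *Let $0<s<(d+1)/2$ and $\vartheta<1$. The occupation measure of $X$ almost surely has a continuous density.*

*Let $(R,S)$ be either $X$ with all the locations, or the field of Lemma A.1 with the plateau locations, for a polynomially small $r\ge r_{\min}$. Uniformly over dyadic intervals $B\subset I^+$ with $|B|\ge n^{-\vartheta}$, the ratio*
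$$\#\{i\in S:R(\mathbf t_i)\in B\}/(n|B|)$$
*is $O_P(1)$, and on $\mathcal E$ so is its reciprocal.*

**Lemma A.3.** *Let $T$ be a nonnegative quadratic form on a space $V$. Let $B_1,\dots,B_N$ be independent centred random linear maps from $V$ into Euclidean spaces, such that for all $u$,*
$$|B_ju|^2\le\lambda T(u),\qquad\sum_j\mathrm E|B_ju|^2\ge T(u).$$
*Let $\mathcal A$ be a fixed subspace of the direct sum, of dimension at most $k$, where $k\ge1$. Suppose $\dim V$ and $k$ are at most polynomial in $n$, and $\lambda k$ is polynomially small. Then, except with probability smaller than any power of $n$,*
$$\operatorname{dist}\big((B_ju)_j,\mathcal A\big)^2\ge T(u)/4\qquad\text{for all }u\in V.$$

The last lemma is the Poincaré inequality on which the upper bounds rest.

**Lemma A.4.** *Let $r\ge r_{\min}$ be polynomially small. If $s=0$, take $r=r_{\min}$. If $s\ge(d+1)/2$, assume that $n^{-1/d}/r$ is polynomially small. Let $K\Subset I^+$ be an interval whose endpoints are multiples of $\zeta/8$. Then, on $\mathcal E$,*
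$$T_w(u;K)\lesssim G_r(u)\qquad\text{simultaneously for all }u\in V_{b_0}.$$

## Appendix B: Proofs of technical lemmas

### Proof of Lemma A.1

Let $l$ be a finite linear combination of point evaluations. The Cauchy–Schwarz inequality in the Fourier domain gives
$$l(v)^2\lesssim\operatorname{Var}(l(X))\,\|v\|^2_{H^{s+d/2}(\mathbb R^d)}.$$
The $\psi_C$ have disjoint supports, so
$$\Big\|\sum_Ca_C\psi_C\Big\|_{H^k}^2\lesssim r^{d-2k}\sum_Ca_C^2$$
for integer $k$, and for real $k$ by interpolation. Taking $k=s+d/2$ and $a_C=l(\psi_C)$ yields
$$\operatorname{Var}(l(X))\gtrsim r^{2s}\sum_Cl(\psi_C)^2.$$
For small $c_0$, the covariance of $c_0w\sum_C\xi_C\psi_C$ is therefore at most half that of $X$, and the difference of the covariances defines $R$.

For the last claim, let $l$ be evaluation at $t$ minus any linear predictor from the other points. Take $v$ to be a single bump of radius $\min(\ell,1)$ centred at $t$. ∎

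### Proof of Lemma A.2

Note that $s<d$. Choose $\vartheta'\in(\vartheta,1)$, put $\sigma_n=n^{-\vartheta'}$, and define
$$N(z)=n^{-1}\sum_{i\in S}\phi_{\sigma_n}(R(\mathbf t_i)-z),$$
where $\phi_{\sigma_n}$ is the $N(0,\sigma_n^2)$ density. We first bound the moments of the increments of $N$.

Fix an even $k$ and indices $i_1,\dots,i_k$. Let $\Sigma$ be the covariance matrix of the $R(\mathbf t_{i_j})$ plus $\sigma_n^2\mathbf I$. For a Gaussian vector with covariance $\Sigma$, let $\tau_j$ be the conditional standard deviation of entry $j$ given the earlier entries, and $\tau_j'$ that given all other entries.

Use Fourier inversion and $|e^{i\omega z}-e^{i\omega z'}|\le2|\omega|^\varepsilon|z-z'|^\varepsilon$. The corresponding term in $\mathrm E(N(z)-N(z'))^k$ is at most $n^{-k}$ times
$$C|z-z'|^{k\varepsilon}\int\prod_j|\omega_j|^\varepsilon e^{-\omega^T\Sigma\omega/2}\,d\omega\ \lesssim\ |z-z'|^{k\varepsilon}\prod_j\tau_j^{-1}\prod_j(\tau_j')^{-\varepsilon}.$$
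The last step uses $\det\Sigma=\prod_j\tau_j^2$, $(\Sigma^{-1})_{jj}=(\tau_j')^{-2}$ and Hölder's inequality.

Put $\chi(i,i')=(\sigma_n+|\mathbf t_i-\mathbf t_{i'}|^s)^{-1}$. By Lemma A.1, $\tau_1\gtrsim1$ and
$$\tau_j^{-1}\lesssim\max_{l<j}\chi(i_j,i_l),\qquad(\tau_j')^{-1}\lesssim\max_{l\ne j}\chi(i_j,i_l).$$
Choose $q>1$ with $qs<d$ and $q\vartheta'\le1$. Quasi-uniformity gives
$$\max_i n^{-1}\sum_{i'}\chi(i,i')^q\lesssim1.\tag{B.1}$$
Summing over $i_k,i_{k-1},\dots$ in turn shows that the average of $\prod_j\tau_j^{-q}$ is bounded.

For the other product, join each $j$ to its nearest neighbour, breaking ties by a fixed ordering of pairs. The resulting graph is a forest in which each edge is used at most twice. Let $q'$ be conjugate to $q$, and take $\varepsilon\le1$ with $2\varepsilon q'\le q$. There are finitely many forests, and for each we can sum over the leaves in turn using (B.1). Hence the average of $\prod_j(\tau_j')^{-\varepsilon q'}$ is bounded.

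Hölder's inequality now gives
$$\mathrm E(N(z)-N(z'))^k\le C_k|z-z'|^{k\varepsilon},$$
with $\varepsilon$ independent of $k$. Similarly $\mathrm EN(z)^k\le C_k$. By Kolmogorov's criterion, a Hölder norm of $N$ on any compact interval has bounded moments.

The same calculation applies with the average over locations replaced by an integral over the cube. Letting the bandwidth tend to zero, Fatou's lemma and the Arzelà–Ascoli theorem show that the occupation measure has a continuous density.

Each value $R(\mathbf t_i)\in B$ contributes at least $1/(3n)$ to $\int_BN$, which proves the upper bound.

For the lower bound, $R-X\to0$ uniformly in probability, and $S$ contains a fixed fraction of the locations in every cube of $\mathcal C_r$. So, for each fixed interval $J$, $\int_JN$ is eventually at least a fixed multiple of the occupation measure of the middle quarter of $J$. On $\mathcal E$, the averages of $N$ over fixed short intervals are thus bounded below by a constant that does not depend on their length. Equicontinuity gives $\min_{I^+}N\gtrsim1$. Finally, the integral of $N$ over the middle half of $B$ is at most $n^{-1}\#\{i\in S:R(\mathbf t_i)\in B\}+o(|B|)$. ∎

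### Proof of Lemma A.3

Pass to the quotient by the kernel of $T$, and choose coordinates in which $T(u)=|u|^2$. Let $B=(B_j)_j$. The matrix Chernoff inequality (Tropp, 2012, Theorem 1.1) gives $B^TB\succeq\frac12\mathbf I$, except with probability $(\dim V)e^{-1/(8\lambda)}$.

Let $\Pi$ project onto $\mathcal A$, and let $E_j$ embed the $j$th summand. Then $\Pi B=\sum_j\Pi E_jB_j$ is a sum of independent centred matrices. Each has norm at most $\sqrt\lambda$, and
$$\sum_j\|\Pi E_jB_j\|^2\le\lambda\sum_j\operatorname{tr}(E_j^T\Pi E_j)\le\lambda k .$$
The matrix Bernstein inequality (Tropp, 2012, Theorem 1.6) gives $\|\Pi B\|\le\frac12$, except with probability $(\dim V+k)\exp\{-c/(\lambda k+\sqrt\lambda)\}$. On both events,
$$|Bu|^2-|\Pi Bu|^2\ge|u|^2/4 .\qquad∎$$

### Proof of Lemma A.4

Write $c_i(u)$ for $c_i(u(\mathbf x))$, and $R_i$ for $R(\mathbf t_i)$. There are three cases.

#### Case 1: $s=0$

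Fix one of the finitely many windows $D\subset K$, and choose one plateau location in each cube. Condition on the covariate at all other locations, and on which chosen locations have $x_i\in D$.

Each cube contains a bounded number of locations. So, with probability tending to one, $\gtrsim n$ cubes have their chosen value in $D$ and all other values in $I^+$. In these cubes the chosen values are conditionally independent, with densities bounded above and below on $D$.

Put $B_iu=u(x_i)-\mathrm Eu(x_i)$. Then
$$\mathrm E|B_iu|^2\gtrsim T_D(u),\qquad|B_iu|^2\lesssim T_D(u)/b_0 .$$
The vector $(B_iu-c_i(u))_i$ is a conditionally fixed linear function of $u$, so it lies in a fixed space of dimension $\lesssim1/b_0$.

Lemma A.3 applies with $\lambda k\lesssim1/(nb_0^2)$, which is polynomially small because $\gamma_0>1$. It gives $\sum_ic_i(u)^2\gtrsim nT_D(u)$, and (A.2) completes the proof.

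#### Case 2: $0<s<(d+1)/2$

For an interval $K\subset I^+$ define
$$E_r(u;K)=n^{-1}\sum_C\min_{\deg p<m}\sum_{\mathbf t_i\in C}(u(x_i)-p(\mathbf t_i))^2,$$
where the sum is over the cubes all of whose covariate values lie in $K$. Thus $E_r(u;K)\le G_r(u)$.

Put $\ell=r^{\min(s,1)}n^\varepsilon$, with $\varepsilon>0$ so small that $\ell\to0$. Gaussian fields with this spectral density have Hölder paths of every order below $\min(s,1)$. So, with probability tending to one, $X$ and $R$ oscillate by at most $\ell$ on every cube.

*Step 1: one scale.* Suppose $b\le w$ is dyadic and $r^d\ell/b^2$ is polynomially small. We claim that, for $K\Subset K'\subset I^+$,
$$T_w(u;K)\lesssim E_r(u;K')\qquad\text{for all }u\in V_b.\tag{B.2}$$

Condition on $R$ and fix a window $D\subset K$. Number the plateau locations within each cube, and let layer $j$ consist of the $j$th location of each cube. There are $\lesssim nr^d$ layers. Let $N_j$ be the number of locations in layer $j$ with $R_i\in D$.

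Lemma A.2 gives $\sum_jN_j\gtrsim nw$. For a small enough $c$, the layers with $N_j\ge cwr^{-d}$ therefore contribute $\gtrsim nw$ to this sum. Fix such a layer.

Within the layer, the values $x_i=R_i+c_0w\xi_C$ are independent. Each of the $N_j$ locations has $x_i\in D$ with probability bounded below. Since $wr^{-d}$ grows polynomially, $\gtrsim N_j$ of them do so, except with probability smaller than any power of $n$. Condition on which ones do. Their values remain independent and have densities $\asymp1/w$ on $D$.

For these locations, $B_iu=u(x_i)-\mathrm Eu(x_i)$ satisfies
$$\mathrm E|B_iu|^2\gtrsim T_D(u)/w,\qquad|B_iu|^2\lesssim T_D(u)/b .$$
In the corners $X=R$. Hence $(B_iu-c_i(u))_i$ is a conditionally fixed linear function of the restriction of $u$ to the $\ell$-neighbourhood of $D$. It lies in a fixed space of dimension $k\lesssim\ell/b$.

Apply Lemma A.3 with $T\asymp N_jT_D/w$ and $\lambda\lesssim w/(N_jb)\lesssim r^d/b$. It gives
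$$\sum_{i\in\text{layer }j,\ x_i\in D}c_i(u)^2\gtrsim N_jT_D(u)/w .$$
A union bound makes this simultaneous over all windows and all such layers. Summing over them and using (A.2) proves (B.2).

*Step 2: all scales.* We prove (B.2) for all $u\in V_{b_1}$, where $b_1=\min(b_0,w(r_{\min}))$. This space contains $V_{b_0}$.

Put $b(r_{\min})=b_1$. For $r>r_{\min}$, let $b(r)$ be the larger of $b_1$ and a dyadic number $\asymp w(r)n^{-\varepsilon}$. We have $d+\min(s,1)-2s>0$ and $\gamma_0>1$. So, for small $\varepsilon$, Step 1 applies with $b=b(r)$ at the given scale and at all smaller scales.

Given $r>r_{\min}$, let $r'\ge r_{\min}$ be the smallest scale with $w(r')\ge b(r)$. Either $r'=r_{\min}$ or $w(r')\lesssim n^{-\varepsilon}w(r)$. Repeating this map therefore reaches $r_{\min}$ in a bounded number of steps. The claim holds at $r_{\min}$ by Step 1, and we argue by induction along these steps.

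Write $u=u_0+u_1$, where $u_0$ is the $L^2$ projection of $u$ onto $V_{b(r)}$. Take intervals $K\Subset K_1\Subset K_2\Subset K'$ with dyadic endpoints. The upper bound in Lemma A.2, applied at resolution $b_1$, gives
$$n^{-1}\sum_{x_i\in K_1}u_1(x_i)^2\lesssim\int_{K_1}u_1^2 .$$
Applying Step 1 to $u_0$, we obtain
$$T_w(u;K)\lesssim E_r(u_0;K_1)+\int_Ku_1^2\lesssim E_r(u;K_1)+\int_{K_1}u_1^2 .$$
Since $b(r)\le w(r')$, the induction hypothesis gives
$$\int_{K_1}u_1^2\le T_{w(r')}(u;K_1)\lesssim E_{r'}(u;K_2)\le E_r(u;K').$$
The last inequality holds because the partitions are nested and $\ell\to0$. This completes Case 2.

#### Case 3: $s\ge(d+1)/2$ and $d\ge2$

Here $s\ge3/2$. Choose $\varepsilon\in(0,1/2)$ and a dyadic $b\asymp r^{1+\varepsilon}$ such that $n^{-1/d}/b$ is polynomially small. Then $w/b$ is polynomially small too. Choose a non-integer $s'\in(1,s)$ with $(1+\varepsilon)s'>s$. Almost surely $X\in C^{s'}$.

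We work in $V_{b_1}$ with $b_1=\min(b_0,b)$. The ratio $n^{-1/d}/b_1$ is polynomially small because $\gamma_0>d/2$.

*Step 1: local coordinates.* Write $t=(t^1,t')$. On $\mathcal E$, every level in $K$ is interior to an interval $K^*\Subset I^+$ for which there are a box $\Omega$ with dyadic corners, a cube $\Omega'\subset\mathbb R^{d-1}$ and a constant $M$ such that:

- $\|X\|_{C^{s'}(\Omega)}\le M$, and $M^{-1}\le|\partial_jX|\le M$ on $\Omega$ for all $j$;
- the image of the interior of $\Omega$ under $t\mapsto(X(t),t')$ contains $K^*\times\Omega'$.

These objects can be chosen from a countable list. By compactness, a fixed finite list covers $K$ outside an event of small probability. It therefore suffices to fix one choice and prove the result for intervals $K\Subset K^*$.

The map $t\mapsto(z,t')=(X(t),t')$ is bi-Lipschitz on $\Omega$, so the locations are quasi-uniform in the new coordinates. In particular, for piecewise polynomials $v$ of bounded degree at resolution $b_1$, and intervals $J\subset K^*$ made of whole pieces,
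$$n^{-1}\sum_{\mathbf t_i\in\Omega,\ x_i\in J}v(x_i)^2\lesssim\int_Jv^2.\tag{B.3}$$
The inverse map is $t^1=\phi(z,t')$, where $\phi\in C^{s'}$ and $|\partial\phi/\partial t^2|\asymp1$.

A *band* is an interval $B=[kb,(k+2)b]\subset K^*$. Divide $\Omega'$ into cubes $S$ of side $b$, and call $B\times S$ a *cell*. Call a cell *good* if it lies in the plateau of a single cube of $\mathcal C_r$. Since $\phi$ is monotone in $t^2$ with slope $\asymp1$, the fraction of the cells of any band that are not good is $O(\eta)+o(1)$. Fix $\eta$ so that at least half are good.

*Step 2: on each band, $u$ is close to a polynomial.* Put $e=\mathbf Q_ru(\mathbf x)$. In a good cell, $u(x_i)=p(\mathbf t_i)+e_i$ for a polynomial $p$. Let $\langle e\rangle$ be the root mean square of $e$ over the locations in the cell, and put
$$A=\langle e\rangle+\Big(b^{-1}\int_B(u-\bar u_B)^2\Big)^{1/2}.$$
By (P1), $p-\bar u_B$ is $O(A)$ near the cell, and hence $|\nabla p|\lesssim A/b$ there.

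Replace $\phi$ by its Taylor polynomial in $p(\phi(z,t'),t')$. This gives a polynomial $F(z,t')$ of degree less than $m^2$ that differs from $p$ by $\lesssim b^{s'-1}A$ on the cell. The function $u(z)-F(z,t')$ is a polynomial on each slice of width $b_1$. By (P1), its root mean square over the cell is $\lesssim\langle e\rangle+b^{s'-1}A$. By Jensen's inequality, the same bound holds after averaging $F$ over $t'$.

Let $q_B$ be the best approximation to $u$ in $L^2(B)$ by a polynomial of degree less than $m^2$. There are $\asymp b^{1-d}$ good cells, each with $\asymp nb^d$ locations. Averaging over them and using (A.1), we find
$$\int_B(u-q_B)^2\lesssim n^{-1}\sum_{x_i\in B}e_i^2+\frac{b^{2s'}}{w^2}T_w(u;B).\tag{B.4}$$
The factor $b^{2s'}/w^2$ is polynomially small by the choice of $s'$.

*Step 3: the derivatives of these polynomials are controlled.* Consider the bands with $k$ even; those with $k$ odd are treated in the same way. Let $U$ be the space of functions that are polynomials of degree less than $m^2$ on each of these bands.

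Condition on $R$ and on the event $\max_C|\xi_C|\le\log n$, whose probability tends to one. The $\xi_C$ remain independent, and $|x_i-R_i|\lesssim w\log n=o(b)$.

Fix a band $B$, and write $q$ for the restriction of $u_0\in U$ to $B$. Consider the plateau locations in $\Omega$ with $R_i$ in the middle half of $B$. Because of the good cells, each interval in a fixed fine subdivision of this middle half contains $\gtrsim nb$ of the values $R_i$. Hence
$$\sum_iq'(R_i)^2\gtrsim nb\sup_B|q'|^2\asymp n\int_B(q')^2 .$$

Let $B_Cu_0$ be the vector of centred values $q(x_i)-\mathrm Eq(x_i)$ at these locations in the cube $C$. Taylor's theorem gives
$$q(x_i)=q(R_i)+c_0w\xi_Cq'(R_i)+o(w)\sup_B|q'| .$$
Consequently,
$$\sum_C\mathrm E|B_Cu_0|^2\gtrsim nw^2\int_B(q')^2,\qquad|B_Cu_0|^2\lesssim\frac{r^d(\log n)^2}{b}\,nw^2\int_B(q')^2 .$$

The field $R$ oscillates by $\lesssim r$ on each cube. As in Case 2, the differences between these centred values and the contrasts $c_i(u_0)$ lie in a fixed space, now of dimension $k\lesssim r/b$. Thus $\lambda k\lesssim r^{d-1-2\varepsilon}(\log n)^2$, which is polynomially small since $d\ge2$. Lemma A.3 and a union bound give, for all bands and all $u_0\in U$,
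$$w^2\int_B(q')^2\lesssim n^{-1}\sum_{i}c_i(u_0)^2,\tag{B.5}$$
where the sum is over the plateau locations in $\Omega$ with $x_i\in B$.

*Step 4: conclusion.* Take $K\Subset K_1\Subset K'\Subset K^*$, and let $u_0$ equal $q_B$ on each even band. Sum (B.5) over the even bands in $K_1$. Then use (A.2) for $u_0=u-(u-u_0)$, and (B.3) for $u-u_0$. Adding the corresponding bound for odd bands gives
$$w^2\sum_{B\subset K_1}\int_B(q_B')^2\lesssim\|e\|_n^2+\sum_{B\subset K'}\int_B(u-q_B)^2 .$$

Every window in $K$ lies in a band in $K_1$. The ordinary Poincaré inequality on each window gives
$$T_w(u;B)\lesssim w^2\int_B(q_B')^2+\int_B(u-q_B)^2 .$$
Combining these two bounds with (B.4), we obtain
$$T_w(u;K)\lesssim\|\mathbf Q_ru(\mathbf x)\|_n^2+n^{-c}T_w(u;K'),$$
where $c>0$ does not depend on $K$ or $K'$.

Iterate this inequality $\lceil1/c\rceil$ times along nested intervals in $K^*$, and finish with $T_w(u;K^*)\le2\|u\|_{L^2(I^+)}^2$. The result is $T_w(u;K)\lesssim G_r(u)$. ∎

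## Appendix C: Proofs of main results

Put $\delta=n^{-a/\max(2a,d)}$. From the definition of $r_*$,
$$n^{-1/2}+r_*^\alpha\lesssim\delta,\qquad\varphi_n\asymp\delta/w(r_*),\qquad nr^{2\nu+d}\lesssim1\ \text{ for }r\le r_* .\tag{C.1}$$

We also need a bound on the correlated noise. Let $v$ be in the range of $\mathbf I-\mathbf P_r$, which contains the range of $\mathbf Q_r$. The spectral assumption on $W$ and (P2) give
$$\operatorname{Var}(v^T\mathbf W)\lesssim\sup_{\|F\|_{H^{\nu+d/2}}\le1}\{v^T(\mathbf I-\mathbf P_r)\mathbf F\}^2\lesssim nr^{2\nu+d}|v|^2.\tag{C.2}$$
For $r\le r_*$, it follows that $\operatorname{Var}(v^T(\mathbf W+\boldsymbol\epsilon))\lesssim|v|^2$.

### Proof of Theorem 1

*The term $n^{-\gamma/(2\gamma+1)}$.* Take $f=0$ and divide $I$ into intervals of length $h\asymp n^{-1/(2\gamma+1)}$. At least half of them contain at most $2nh$ of the $x_i$. On each of these, place a mean-zero bump of height $\pm ch^\gamma$.

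The Varshamov–Gilbert bound gives $e^{c'/h}$ such functions in $\mathcal G$, at mutual distance $\gtrsim ch^\gamma$. Their Kullback–Leibler divergences are $\lesssim c^2nh^{2\gamma}\asymp c^2/h$, and adding the independent field $W$ cannot increase them. For small $c$, Fano's inequality gives the bound (Tsybakov, 2009, Chapter 2).

*The term $\varphi_n$.* We compare $g=f=0$ with an alternative in which $g(z)=\beta z$. The two curves are at distance $|\beta|/\sqrt{12}$. By Pinsker's inequality, it suffices to make the divergence at most $1/8$.

For $s>0$, let $X_r$ be the convolution of $X$ at scale $r$ with a smooth, compactly supported kernel that reproduces polynomials of degree less than $m$. Integrating the spectral density of $Z$, and using the usual Hölder estimates for $f^x$, gives
$$\mathrm E\|X-X_r\|_n^2\lesssim r^{2s},\qquad\mathrm E\|X_r\|^2_{H^k([0,1]^d)}\lesssim r^{2s-2k}\quad(s<k\le m).\tag{C.3}$$
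With (P2), this implies $\mathrm E\|(\mathbf I-\mathbf P_r)\mathbf x\|_n\lesssim r^s$. The same bound is immediate for $s=0$. Summing over dyadic scales,
$$\sup_rr^{-\alpha}\|(\mathbf I-\mathbf P_r)\mathbf x\|_n=\begin{cases}O_P(r_{\min}^{s-\alpha}),&\alpha>s,\\ O_P(1),&\alpha<s.\end{cases}\tag{C.4}$$

Suppose $a>s$. There are three cases.

1. If $a\le d/2$, then $a=\alpha$. Take $\beta=cr_{\min}^{\alpha-s}\asymp c\varphi_n$ and $\mathbf f=-\beta\mathbf x$. By (C.4), $f\in\mathcal F$ for small $c$, and the two laws coincide.

2. If $a>d/2$ and $s=0$, take $\beta=cn^{-1/2}$ and $f=0$. The divergence is $\lesssim c^2$.

3. If $a>d/2$ and $s>0$, take $r=r_*$ and $\beta=cr^{a-s}\asymp c\varphi_n$. By (C.3),
$$\|\beta X_r\|_{H^a}\lesssim c,\qquad n\|\beta(X-X_r)\|_n^2\lesssim c^2 .$$
If $a=\alpha$, take $f=-\beta X_r$, which lies in a small Sobolev ball. Otherwise take $f=0$. Then $H^a$ is the Cameron–Martin space of $W$, so shifting $W$ by $\beta X_r$ costs a divergence $\lesssim c^2$. In both situations the remaining shift $\beta(X-X_r)$, applied to the iid errors, costs $\lesssim c^2$.

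Finally, suppose $a<s$, and let $\beta$ be a small constant. If $a=\alpha$, take $\mathbf f=-\beta\mathbf x$ and use (C.4). Otherwise take $f=0$. Since $\mathrm E\|X\|_{H^a}^2<\infty$, the divergence is $\lesssim\beta^2$. ∎

### Proof of Proposition 1

Use Lemma A.1. Given $R$, the contrasts in a cube $C$ have the form $c_i(\mathbf x)=c_0w\xi_C+\text{const}_i$. So, independently across cubes and with probability at least $1/2$, their sum of squares is $\gtrsim nr^dw^2$. For $s=0$, the same holds using the noise at one plateau location in each cube.

By (A.2), $\|(\mathbf I-\mathbf P_r)\mathbf x\|_n\gtrsim w$. The bias of $\hat\beta$ is therefore $\lesssim r^\alpha/w$. By (C.2), its variance is $\lesssim1/(nw^2)$. The result follows from (C.1). ∎

### Proof of Theorem 2

Choose $g_0\in V_{b_0}$ with $|g-g_0|\lesssim b_0^\gamma\lesssim n^{-1/2}$ on $I^+$. Write $Au=\mathbf Q_ru(\mathbf x)$, so that $G_r=A^*A+n^{-1}$, where the adjoint is taken for the $L^2$ and empirical inner products. The normal equations give
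$$\hat u_r-g_0=G_r^{-1}\big[A^*\mathbf Q_r\{(g-g_0)(\mathbf x)+\mathbf f\}-n^{-1}g_0\big]+G_r^{-1}A^*\mathbf Q_r(\mathbf W+\boldsymbol\epsilon).$$

We have $\|G_r^{-1/2}A^*\|\le1$, $\|G_r^{-1/2}\|\le n^{1/2}$ and $\|\mathbf Q_r\mathbf f\|_n\le Lr^\alpha$. The first term therefore has $G_r$-norm $\lesssim n^{-1/2}+r^\alpha$. For the second term, apply (C.2) to each coordinate of its image under $\Lambda_h$. For all $r\le r_*$, this gives
$$\mathrm E\big(\|\hat g_{h,r}-g\|_I^2\mid X\big)\lesssim h^{2\gamma}+n^{-1}+\kappa_{h,r}^2(n^{-1}+r^{2\alpha})+\tau_{h,r}^2/n.\tag{C.5}$$

Now take $r=r_*$, which satisfies the conditions of Lemma A.4. That lemma and (A.1) give $\|u\|_I^2\lesssim w^{-2}G_r(u)$. Hence
$$\kappa_{h,r_*}^2\lesssim w^{-2}.\tag{C.6}$$

The range of $\Lambda_h$ has an orthonormal basis with at most $m$ mean-zero functions supported on each dyadic interval $J\subset I$ of length at least $h$. For such a function $e_J$, (A.1) and Lemma A.4 give
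$$\langle u,e_J\rangle^2\le\int_J(u-\bar u_J)^2\lesssim(1+|J|/w)^2\,G_r(u).$$
When $|J|<2w$, the second inequality holds because $J$ lies in one window. There are $1/l$ intervals of length $l$, so
$$\tau_{h,r_*}^2\lesssim\sum_{\text{dyadic }l\in[h,1]}l^{-1}(1+l/w)^2\lesssim h^{-1}+w^{-2}.\tag{C.7}$$

Substituting (C.6) and (C.7) in (C.5), the risk is
$$\lesssim h^{2\gamma}+(nh)^{-1}+\delta^2/w^2\asymp\rho_n^2 .\qquad∎$$

### Proof of Theorem 3

Let $h_*$ be the largest dyadic number with $nh_*\rho_n^2\le1$. Then $h_*\le n^{-1/(2\gamma+1)}$, and (C.1) gives $w(r_*)^{-2}\lesssim1/h_*$. By (C.7), on $\mathcal E$ and with probability tending to one, every $h\le h_*$ satisfies $\tau^2_{h,r_*}\le(\log n)/h$. Hence $r(h)\le r_*$, and
$$\kappa_{h,r(h)}^2\le\tau_{h,r(h)}^2\le(\log n)/h .$$

If $r_*=r_{\min}$, then $r(h)=r_*$, and (C.6) gives $\kappa^2_{h,r(h)}r(h)^{2\alpha}\lesssim\varphi_n^2\le1/(nh)$. Otherwise $r(h)^{2\alpha}\lesssim1/n$. In either case, (C.5) gives
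$$\mathrm E\big(\|\hat g_h-g\|_I^2\mid X\big)\lesssim\frac{\log n}{nh}\qquad(h\le h_*).$$

There are $O(\log n)$ such values of $h$. By Markov's inequality and a union bound, all of them satisfy
$$\|\hat g_h-g\|_I\le\tfrac12(\log n)^2(nh)^{-1/2},$$
except with conditional probability $\lesssim(\log n)^{-2}$. On this event $\hat h\ge h_*$. Comparing $\hat g_{\hat h}$ with $\hat g_{h_*}$ then gives
$$\|\hat g_{\hat h}-g\|_I\le\tfrac32(\log n)^2(nh_*)^{-1/2}\le C\rho_n(\log n)^2.\qquad∎$$

### Proof of Theorem 4

*Lower bound.* For $s=0$, the term $\varphi_n=n^{-1/2}$ is negligible and only the bump alternatives are needed. For $s>0$, we use these together with case 3 in the proof of Theorem 1. In all these alternatives the linear predictors are bounded, since $\sum_i\theta_i^2\lesssim c^2$ in case 3. The divergences are thus bounded by a multiple of the sum of squared differences between predictors, and the same proof applies.

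*The pilot fit.* Put $\delta_1=n^{-1/3}$, $u=\tilde g-g$, $v=\tilde f-f$ and $\Delta_i=u(x_i)+v(\mathbf t_i)$. Both classes have supremum-norm entropy $\lesssim1/\varepsilon$ at radius $\varepsilon$, because $\gamma>1$ and $\alpha\ge d$ (Birman and Solomjak, 1967).

For $x_i\in I^+$ the predictors are bounded. So $\mu'\asymp1$, and the errors $e_i=y_i-\mu(\theta_i)$ are uniformly sub-exponential. Apply Bernstein's inequality to each element of the nets. Uniformly over the resulting vectors $\mathbf m$ of differences from the true means,
$$|\mathbf e^T\mathbf m|\lesssim|\mathbf m|\delta_1^{-1/2}+\delta_1^{-1}.$$
Comparing the minimiser with the net point closest to the truth yields
$$n^{-1}\sum_{x_i\in I^+}\Delta_i^2\lesssim\delta_1^2+(n\delta_1)^{-1}\asymp\delta_1^2.\tag{C.8}$$

We next show that
$$\max_{x_i\in I^\circ}|\Delta_i|\lesssim\delta_1^{1/2}.\tag{C.9}$$
Take a dyadic $r_1\asymp\delta_1^{1/d}$ and $K=[-3\zeta/4,1+3\zeta/4]$. By (P2), $v$ is within $O(r_1^{d/2})=O(\delta_1^{1/2})$ of a polynomial on each cube of $\mathcal C_{r_1}$. We claim the same for $u(x_i)$, at the locations with $x_i\in K$.

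If $s>d/2$, then on the relevant cubes $u\circ X$ has a bounded $C^k$ norm for some $k>d/2$, which proves the claim.

If $s\le d/2$, apply Lemma A.4 at scale $r_1$, or at $r_{\min}$ when $s=0$, to an approximation of $u$ in $V_{b_0}$ with error $O(n^{-1/2})$. By (C.8) and (P2), we obtain $T_w(u;K)\lesssim\delta_1^2$, where $w\gtrsim\delta_1^{1/2}$. By (A.1), the window means of $u$ differ by $\lesssim\delta_1/w\lesssim\delta_1^{1/2}$. Since $u$ is Lipschitz, averaging over a subinterval of length $\asymp\delta_1^{1/2}$ shows that $u$ is within $O(\delta_1^{1/2})$ of its mean on each window. So $u$ is within $O(\delta_1^{1/2})$ of a constant on $K$, which proves the claim.

Thus, in each cube and at the locations with $x_i\in K$, $\Delta_i$ is a polynomial plus $O(\delta_1^{1/2})$. If $s>0$, a cube containing a value in $I^\circ$ has all its values in $K$. If $s=0$, Chernoff's bound shows that every subcube in a fixed subdivision has a fixed fraction of its values in $K$. In both cases the comparison in (P1) holds for these locations. By (C.8), the mean square of $\Delta_i$ over them is $\lesssim\delta_1^2/r_1^d\asymp\delta_1$. This proves (C.9).

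*The final estimate.* Taylor's theorem gives
$$z_i=\theta_i+\frac{e_i}{\mu'(\tilde\theta_i)}+O(\Delta_i^2).$$
By (C.8) and (C.9), the remainder has squared empirical norm $\lesssim\delta_1^3=n^{-1}$ over the locations with $x_i\in I^\circ$. It can therefore be treated like the approximation error $g-g_0$ in the proof of Theorem 2.

It remains to bound the noise. Let $\omega$ be a weight vector supported on these locations and depending only on $X$. Then
$$\mathrm E\Big(\sup_{\theta'}\Big|\sum_i\frac{\omega_ie_i}{\mu'(\theta_i')}\Big|^2\ \Big|\ X\Big)\lesssim|\omega|^2,$$
where $\theta'$ ranges over the predictors generated by $\mathcal G$ and $\mathcal F$. To see this, symmetrise. Given the errors, the resulting process is sub-Gaussian for the metric $C(\sum_i\omega_i^2e_i^2)^{1/2}\|\theta'-\theta''\|_\infty$, and its entropy integral converges because $\int_0^1\varepsilon^{-1/2}d\varepsilon<\infty$. Dudley's bound applies (van der Vaart and Wellner, 1996, Sections 2.2 and 2.3).

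This inequality takes the place of (C.2). The proof of Theorem 2, with $I^\circ$ in place of $I^+$, now gives $\|\hat g-g\|_I=O_P(\rho_n)$, uniformly in $g$ and $f$. ∎
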